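# A Short Proof That Distributed Quantum Algorithms Cannot Color Cycles with Probability 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coiteux-Roy, Flin, de Gois, Renou, Suomela and Veeren showed that anonymous quantum computers need $\Omega(n)$ communication rounds to color an $n$-cycle with probability $1$. We give a one-page proof of their theorem. We attach one matrix to each color. If the algorithm is fast and never errs, a light-cone argument shows that all these matrices are nilpotent. Their traces, however, sum to the squared norm of the state that the algorithm prepares on a cycle with a single node, which is $1$.

The proof needs no teleportation, no round reduction and no structure theory of matrix spaces. It gives a lower bound of $\lfloor n/2\rfloor$ rounds for all $n$, and an explicit bound on the error probability of faster algorithms.

## 1 Introduction

This paper gives an elementary proof of the main theorem of [CFG+26]: in an anonymous cycle, error-free quantum coloring takes linear time. Apart from the definition of the model, the proof relies only on the fact that a nilpotent matrix has trace zero.

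### 1.1 Quantum Algorithms for Coloring Cycles

Classically, $3$-coloring an $n$-cycle takes $\Theta(\log^* n)$ rounds, either with unique identifiers or with randomness and a small error probability [CV86, Lin92, Nao91]. The quantum version of the question goes back to [GKM09], and it turns out to depend on whether errors are allowed.

With high probability, $O(1)$ quantum rounds suffice [FLS26], although a single one-way round is not enough for four colors [GL26]. With probability $1$, anonymous nodes and finitely many qubits (the *quantum-PN* model), an even cycle needs more than $n/2-2$ rounds [CFG+26, Theorem 1].

### 1.2 The Barrier and the Original Proof

Causality alone cannot give this lower bound, because finitely dependent colorings exist [HL16]. The proof in [CFG+26] gets past this barrier in three steps.

1. *Wishful teleportation* turns a $T$-round coloring algorithm into a one-round algorithm that never gives the same output to $2T+2$ consecutive nodes.
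2. The state of a one-round algorithm is written as a matrix product state, and the space spanned by its matrices is determined using a Schmidt decomposition.
3. These matrices are put in a common block form, in which products of two of them span a full matrix algebra on one block. This forces nilpotency on that block, and then a contradiction about traces.

### 1.3 Our Contribution

We prove the following.

**Theorem 1.** *For all $c\geq1$ and $n\geq2$, a quantum-PN algorithm that properly $c$-colors the directed $n$-cycle with probability $1$ uses $T\geq\lfloor n/2\rfloor$ rounds.*

As in [CFG+26], the algorithm may depend on $n$, and it only has to be correct on the $n$-cycle. Theorem 1 contains their theorem, improves its bound by one round, and also covers odd $n$.

Our argument applies directly to $T$ rounds, so step 1 disappears. Step 2 shrinks to expanding the swap gate in a basis. Step 3 is replaced by the observation that operators on disjoint sets of nodes commute.

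A few more lines give a quantitative statement.

**Theorem 2.** *Let $n\geq 2T+2$. If a $T$-round quantum-PN algorithm uses $c$ colors and messages of dimension $d$, then each edge of the $n$-cycle is monochromatic with probability at least $(c\,d^{2T})^{-(4T+6)}$.*

For fixed $c$, an algorithm with $q$-qubit messages and error probability at most $1/n$ therefore needs $qT^2=\Omega(\log n)$. For constant $T$, this extends the $\Omega(\log n)$-qubit bound of [FLS26, Appendix C] beyond one-way one-round algorithms. For constant $q$, it matches the classical $O(\sqrt{\log n})$-round algorithm of [KSOS06].

### 1.4 Related Work

Several ingredients of the proof are known.

- **The trace contradiction.** Writing amplitudes as matrix products, and playing nilpotency against a nonzero trace summed over the colors, is the strategy of [CFG+26] for one round. An earlier trace argument proves Schramm's theorem that no finitely dependent coloring is hidden-Markov [HL16, Proposition 3]. The same finite-dimensional obstruction is noted in [FLS26, Section 2.1].
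- **The matrices.** Expanding a quantum protocol over its transcripts goes back to Yao and Kremer [Yao93, Kre95]. Comparing a network with a smaller one that it covers is Angluin's idea [Ang80].
- **Quantum coverings.** Di Molfetta and Camilli [DC26, Section 4.3] represent a multi-round anonymous algorithm on a family of cyclic covers, including the one-sheeted cover, by a single matrix-product tensor. They then use traces of powers to determine the spectral structure of its transfer map. Our Lemma 4.1 is an open-boundary form of such a representation, and we claim no novelty for it or for the use of the one-node cycle. Our comparison is limited to that section; we have not checked whether Theorem 1 also follows from their other results.

What we add is a direct route to nilpotency. We cut the given cycle open, and the usual light-cone argument shows that the $n$-th power of each matrix vanishes entry by entry. No family of covers and no spectral decomposition of a transfer map is needed.

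### 1.5 Open Questions

We do not know whether $\lfloor n/2\rfloor$ rounds suffice for some number of colors. Our proof also does not cover messages in infinite-dimensional Hilbert spaces.

## 2 Technical Overview

**One matrix per color (Section 5).** A *transcript* of an edge lists the basis states that cross it, in both directions, during the $T$ rounds. Once the transcripts $e$ and $f$ of its two edges are fixed, a node evolves in isolation and ends in a vector $v(e,f)$. Taking a suitable inner product with $v(e,f)$ gives a matrix $A_a(e,f)$ for each color $a$. Multiplying these matrices joins nodes into a path. Taking the trace of one of them joins a node to itself, and this shows that $\sum_a\operatorname{Tr}A_a=1$.

**Cutting the cycle (Section 6).** An entry of $A_a^n$ is an amplitude for all $n$ nodes to output $a$, in a run where the swaps on one edge have been replaced by other operators. If $n\geq2T+2$, some edge is too far away to notice the replacement. That edge is never monochromatic, so $A_a^n=0$.

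## 3 Preliminaries

**Notation.** We write $[d]=\{1,\dots,d\}$, and $\|\cdot\|$ for the Euclidean norm and the operator norm. Inner products are linear in the second argument. An operator *acts only on* a set of nodes if it is an operator on those nodes tensored with the identity on the others.

We use the model of [CFG+26, Definitions 3.1 and 3.2], except that we let the memory $\mathsf M$ have any finite dimension. General local channels reduce to this form by keeping their ancillas in $\mathsf M$.

**Definition 3.1.** Let $H=\mathsf L\otimes\mathsf M\otimes\mathsf R$ with $\mathsf L\cong\mathsf R\cong\mathbb C^d$. A *$T$-round quantum-PN algorithm* with $c$ colors is given by unitaries $U_0,\dots,U_T$ on $H$ and positive semidefinite operators $\Pi_1,\dots,\Pi_c$ on $H$ that sum to the identity.

On the $n$-cycle, each node $p\in[n]$ holds a copy of $H$ and starts in $u=U_0|000\rangle$. The edge $(p,p+1)$ swaps $\mathsf R(p)$ with $\mathsf L(p+1)$, with indices modulo $n$. These $n$ swaps act on disjoint pairs of registers, and we call their product $C$. Round $t$ is the unitary $G_t=U_t^{\otimes n}C$, and the final state is the unit vector
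$$\psi_n=G_T\cdots G_1\,u^{\otimes n}.$$
The output is $(a_1,\dots,a_n)$ with probability $\langle\psi_n,(\Pi_{a_1}\otimes\dots\otimes\Pi_{a_n})\psi_n\rangle$.

The definition makes sense for $n=1$, where $C$ swaps the registers $\mathsf L$ and $\mathsf R$ of the only node. We will use only that $\psi_1$ is a unit vector.

**Definition 3.2.** A *cut run* on the $n$-cycle is the same circuit with one change. In each round $t$, the swap on the edge $(n,1)$ is replaced by some operator $X_t$ on $\mathsf R(n)\otimes\mathsf L(1)$ with $\|X_t\|\leq1$. Its *result* is the final vector, which need not be normalized.

## 4 Proof of Theorem 1

Fix a $T$-round algorithm. We state two lemmas, derive the theorem from them, and prove them in Sections 5 and 6.

**Lemma 4.1.** *There are a set $E$ of size $d^{2T}$ and vectors $v(e,f)\in H$, for $e,f\in E$, with the following properties.*

*(a) $\sum_{e\in E}v(e,e)=\psi_1$.*

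*(b) For all $n\geq2$ and $e_0,e_n\in E$, the vector*
$$\varphi(e_0,e_n)=\sum_{e_1,\dots,e_{n-1}\in E}v(e_0,e_1)\otimes v(e_1,e_2)\otimes\dots\otimes v(e_{n-1},e_n)$$
*is the result of a cut run on the $n$-cycle.*

**Lemma 4.2.** *Let $n\geq2T+2$, and let $Q$ act only on the nodes $T+1$ and $T+2$. Then the result $\varphi$ of any cut run satisfies $\|Q\varphi\|\leq\|Q\psi_n\|$.*

*Proof of Theorem 1.* Suppose that $T<\lfloor n/2\rfloor$, that is, $n\geq2T+2$. Let $\varepsilon$ be the probability that the nodes $T+1$ and $T+2$ output the same color. We show that $\varepsilon>0$.

For each color $a$, define an $E\times E$ matrix by
$$A_a(e,f)=\langle\psi_1,\Pi_a\,v(e,f)\rangle .$$
By Lemma 4.1(a),
$$\sum_a\operatorname{Tr}A_a=\sum_a\langle\psi_1,\Pi_a\psi_1\rangle=1.\tag{1}$$
Writing out the matrix product gives
$$A_a^n(e_0,e_n)=\sum_{e_1,\dots,e_{n-1}}\ \prod_{p=1}^n\langle\psi_1,\Pi_a\,v(e_{p-1},e_p)\rangle=\big\langle\psi_1^{\otimes n},\ \Pi_a^{\otimes n}\,\varphi(e_0,e_n)\big\rangle .$$

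Let $Q$ apply $\Pi_a$ at the nodes $T+1$ and $T+2$. Since $0\leq Q\leq I$, we have $\|Q\psi_n\|^2\leq\langle\psi_n,Q\psi_n\rangle\leq\varepsilon$. The operator $\Pi_a^{\otimes n}$ is $Q$ followed by an operator of norm at most $1$, so Lemmas 4.1(b) and 4.2 give
$$|A_a^n(e_0,e_n)|\leq\|Q\,\varphi(e_0,e_n)\|\leq\|Q\psi_n\|\leq\sqrt\varepsilon .\tag{2}$$
If $\varepsilon=0$, then every $A_a$ is nilpotent and so has trace zero. This contradicts (1). $\blacksquare$

## 5 Expanding the Swaps (Lemma 4.1)

For $s=(i,j)\in[d]^2$, let $R_s$ be the operator $|i\rangle\langle j|$ on $\mathsf R$, and let $L_s$ be the operator $|j\rangle\langle i|$ on $\mathsf L$. The swap of two registers is $\sum_{i,j}|i\rangle\langle j|\otimes|j\rangle\langle i|$. Hence the swap on the edge $(p,p+1)$ is
$$\sum_{s\in[d]^2}R_s(p)\,L_s(p+1).\tag{3}$$
Let $E=([d]^2)^T$. For $e=(e^1,\dots,e^T)$ and $f=(f^1,\dots,f^T)$ in $E$, set
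$$v(e,f)=(U_T\,L_{e^T}R_{f^T})\cdots(U_1\,L_{e^1}R_{f^1})\,u .$$

(a) On the $1$-cycle, (3) says that $C=\sum_sL_sR_s$. Substituting this into $\psi_1=(U_TC)\cdots(U_1C)\,u$ gives $\psi_1=\sum_ev(e,e)$.

(b) Take the cut run in which $X_t$ applies $L_{e_0^t}$ at node $1$ and $R_{e_n^t}$ at node $n$. This operator has norm $1$. Expanding the other $n-1$ swaps by (3), round $t$ of this run is
$$\sum_{e_1^t,\dots,e_{n-1}^t\in[d]^2}\ \bigotimes_{p=1}^n\ U_t\,L_{e_{p-1}^t}R_{e_p^t}.$$
Apply these operators to $u^{\otimes n}$ for $t=1,\dots,T$ and multiply out. There is one term for each choice of $e_1,\dots,e_{n-1}\in E$, and that term is $\bigotimes_{p=1}^n v(e_{p-1},e_p)$. $\blacksquare$

## 6 The Light Cone (Lemma 4.2)

Pull $Q$ back through the original circuit: set $Q_T=Q$ and $Q_{t-1}=G_t^\dagger Q_tG_t$. Conjugation by $U_t^{\otimes n}$ does not enlarge the interval of nodes on which an operator acts, and conjugation by $C$ adds at most one node on each side. Hence $Q_t$ acts only on the nodes $t+1,\dots,2T+2-t$. For $t\geq1$, these include neither node $1$ nor node $n$.

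Let $S$ be the swap on the edge $(n,1)$, so that $SC$ is the product of the other swaps. Round $t$ of the cut run is
$$G_t'=U_t^{\otimes n}X_tSC=Y_tG_t,\qquad\text{where}\quad Y_t=U_t^{\otimes n}\,X_tS\,(U_t^\dagger)^{\otimes n}.$$
The operator $Y_t$ acts only on the nodes $1$ and $n$, so it commutes with $Q_t$. Therefore
$$Q_tG_t'=Y_tQ_tG_t=G_t'Q_{t-1}.$$
Applying this for $t=T,\dots,1$ and using $\|G_t'\|\leq1$, we get
$$\|Q\varphi\|=\|G_T'\cdots G_1'\,Q_0\,u^{\otimes n}\|\leq\|Q_0\,u^{\otimes n}\|=\|Q\psi_n\|.$$
The last equality holds because $Q_0\,u^{\otimes n}=(G_T\cdots G_1)^\dagger Q\psi_n$. $\blacksquare$

This completes the proof of Theorem 1.

## 7 The Error Probability (Theorem 2)

By rotation symmetry, every edge is monochromatic with the same probability $\varepsilon$. Put $k=2T+2$ and $D=d^{2T}$.

We first check that $\varepsilon$ is the same for all $n\geq k$. In the recursion $Q_{t-1}=G_t^\dagger Q_tG_t$ of Section 6, all gates that do not touch the nodes $t+1,\dots,k-t$ cancel. The remaining gates lie on the path $1,\dots,k$ and do not depend on $n$. Hence $\langle\psi_n,Q\psi_n\rangle=\langle u^{\otimes n},Q_0u^{\otimes n}\rangle$ does not depend on $n$, and we may assume $n=k$.

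By (2), every entry of the $D\times D$ matrix $A_a^k$ has modulus at most $\sqrt\varepsilon$. Every eigenvalue $\lambda$ of $A_a$ thus satisfies $|\lambda|^k\leq D\sqrt\varepsilon$. By (1),
$$1\leq\sum_a|\operatorname{Tr}A_a|\leq cD\,(D\sqrt\varepsilon)^{1/k}.$$
Rearranging gives $\varepsilon\geq(cD)^{-2k}D^{-2}\geq(c\,d^{2T})^{-(4T+6)}$. $\blacksquare$
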